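# An elementary proof that spaces of smooth functions have no local unconditional structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tselishchev proved that the space of smooth functions on $\mathbb T^n$ generated by finitely many constant coefficient differential operators has no local unconditional structure if two of their senior parts are linearly independent. He also proved a companion statement about the dual space. We give a short, self-contained proof of both statements in full generality. It uses no Sobolev-type embedding theorem, no singular integrals and no form of Grothendieck's theorem. The tools are the Leibniz rule, a stopped random sum, Khintchine's inequality and the Hahn–Banach theorem.

## 1. The theorem

Scalars are complex, $\mathbb T^n=\mathbb R^n/\mathbb Z^n$, and $e_m(x)=e^{2\pi i m\cdot x}$. Let
$$T_j=\sum_\alpha c_{j\alpha}D^\alpha,\qquad 1\le j\le J,$$
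be differential operators with constant coefficients. The space $C^{\mathcal T}(\mathbb T^n)$ is obtained from the trigonometric polynomials, with the seminorm $\max_j\|T_jf\|_\infty$, by factoring out the null space and completing.

A vector $\rho\in(0,\infty)^n$ is *admissible* if $\rho\cdot\alpha\le1$ whenever some $c_{j\alpha}\ne0$. The *senior part* of $T_j$ is then $\sum_{\rho\cdot\alpha=1}c_{j\alpha}D^\alpha$.

A Banach space $Z$ has *local unconditional structure* (l.u.st.) if there is a constant $C$ such that the inclusion into $Z$ of each finite-dimensional subspace factors as $SR$ through a space with a $1$-unconditional basis, with $\|S\|\|R\|\le C$. It *contains the spaces $\ell_\infty^k$ uniformly* if, for some $C$ and all $k$, it has a subspace $C$-isomorphic to $\ell_\infty^k$.

**Theorem** (Tselishchev [T2]). *Suppose that, for some admissible $\rho$, two of the senior parts are linearly independent. Then:*

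**(A)** *$C^{\mathcal T}(\mathbb T^n)$ does not have l.u.st.*

**(B)** *If $C^{\mathcal T}(\mathbb T^n)^*$ is isomorphic to a subspace of a space $Y$ with l.u.st., then $Y$ contains the spaces $\ell_\infty^k$ uniformly.*

### Previous results

Grothendieck announced, and Henkin [H] proved, that spaces of $C^k$ functions of several variables ($k\ge1$) are not isomorphic to $C(K)$-spaces. Kislyakov [K] introduced the method of combining a Sobolev embedding with absolutely summing operators. The absence of l.u.st. in $C^k(\mathbb T^n)$, $n\ge2$, is due to Kislyakov and to Kwapień and Pełczyński [KP]. Kislyakov and Sidorenko [KS] proved (A) and (B) when the $T_j$ are monomials.

For general operators, Kislyakov, Maksimov and Stolyarov [KMS] proved a new embedding theorem. They deduced that, under the hypothesis above, the bidual of $C^{\mathcal T}(\mathbb T^n)$ is not isomorphic to a complemented subspace of a $C(K)$-space. Tselishchev proved (A) for $n=2$ in [T1], and the full theorem in [T2].

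The proof in [T2] is the only proof of the full theorem that I know of. It relies on:

- the embedding theorem of [KMS], with reductions that make $\rho$ rational, pass to two frequency variables and remove the junior terms;
- weak type $(1,1)$ estimates for singular integrals with mixed homogeneity, transferred to the torus;
- a Grothendieck theorem for quasi-Banach spaces of cotype 2;
- the Gordon–Lewis factorization theorem, local reflexivity and the Maurey–Pisier theorem.

### What is new

The contribution of this paper is a proof that invokes none of these results. We place modulated bumps on the cubes of $N$ widely separated scales and prove two estimates.

- Lemma 2 replaces the embedding theorem. It amounts to the observation that an explicit kernel is bounded by $3$.
- Lemma 3 replaces the singular integrals and the Grothendieck theorem. It follows from a stopping rule and Chebyshev's inequality.

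The dimension, the arithmetic of $\rho$ and the junior terms need no separate treatment.

Several underlying ideas are classical. The trace computation in Section 4 is that of Gordon and Lewis [GL], and testing both (A) and (B) on one operator into a Hilbert space follows [KS] and [T2]. Lemma 2 was suggested by Wiener's theorem on the atoms of a measure and by the quasi-Cohen sets of [KP]. Curcă and Wojciechowski [CW], following an idea of Kahane, recently used Wiener's theorem to give a simple proof of Henkin's noncomplementation theorem. Lemma 3 is a martingale version of the truncation used in a standard proof of Grothendieck's inequality [DJT, Chapter 1]. Lemma 4 is a known consequence of the Maurey–Pisier theorem [MP], and we prove it directly.

## 2. Wave packets

Write $\mathbf Tf=(T_1f,\dots,T_Jf)$, and let $|\cdot|$ be the Euclidean norm on $\mathbb C^J$. For $u=(u_1,\dots,u_J)\in C(\mathbb T^n;\mathbb C^J)$ put
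$$\|u\|=\max_x|u(x)|,\qquad \|u\|_1=\int_{\mathbb T^n}|u|.$$
Up to an equivalent norm, $C^{\mathcal T}(\mathbb T^n)$ is the closure $X$ of $\{\mathbf Tf:f\in C^\infty(\mathbb T^n)\}$ in $C(\mathbb T^n;\mathbb C^J)$. We work with $X$.

Let $\sigma_j(\xi)=\sum_{\rho\cdot\alpha=1}c_{j\alpha}(2\pi i\xi)^\alpha$ and $\sigma=(\sigma_1,\dots,\sigma_J)$. By hypothesis, the values of $\sigma$ on $\mathbb R^n$ do not lie in a one-dimensional subspace of $\mathbb C^J$. Choose $\xi,\eta\in\mathbb R^n$ with $\sigma(\xi)$ and $\sigma(\eta)$ linearly independent. Multiplying $\mathbf T$ by an invertible matrix replaces $X$ by an isomorphic space, so we may assume that
$$\sigma(\xi)=(1,0,0,\dots,0),\qquad \sigma(\eta)=(0,1,0,\dots,0).$$
For $t>0$ define frequencies in $\mathbb Z^n$ by
$$m(t)=\big(\lfloor t^{\rho_l}\xi_l\rfloor\big)_{l=1}^n,\qquad m'(t)=\big(\lfloor t^{\rho_l}\eta_l\rfloor\big)_{l=1}^n .$$

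The next lemma says that a bump in the first coordinate almost belongs to $X$ at frequency $m(t)$, and is almost orthogonal to $X$ at frequency $m'(t)$.

**Lemma 1.** *Fix $\psi\in C^\infty(\mathbb T^n)$. As $t\to\infty$:*

(a) *$\big\|t^{-1}\mathbf T(\psi e_{m(t)})-(\psi e_{m(t)},0,\dots,0)\big\|\to0$.*

(b) *$\big|\int u_1\psi\,\overline{e_{m'(t)}}\big|\le o(1)\,\|u\|_1$ for all $u\in X$, where $o(1)$ does not depend on $u$.*

*Proof.* Let $\rho\cdot\alpha\le1$ and $m=m(t)$. By the Leibniz rule,
$$t^{-1}D^\alpha(\psi e_m)=e_m\sum_{\beta\le\alpha}\binom\alpha\beta\, t^{-1}(2\pi i m)^\beta D^{\alpha-\beta}\psi .$$
Since $t^{-\rho\cdot\beta}m^\beta\to\xi^\beta$, every term with $\rho\cdot\beta<1$ tends to zero uniformly. The only other possibility is $\beta=\alpha$ and $\rho\cdot\alpha=1$. Hence $t^{-1}T_j(\psi e_m)=\sigma_j(\xi)\psi e_m+o(1)$ uniformly on $\mathbb T^n$, which is (a).

Now let $T_j^\top=\sum_\alpha(-1)^{|\alpha|}c_{j\alpha}D^\alpha$ and $g=t^{-1}\psi\,\overline{e_{m'(t)}}$. The same calculation gives
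$$T_j^\top g=\sigma_j(\eta)\,\psi\,\overline{e_{m'(t)}}+o(1)$$
uniformly. Since $T_2T_1=T_1T_2$, integration by parts gives
$$\int u_1\,T_2^\top g=\int u_2\,T_1^\top g$$
for $u=\mathbf Tf$, and hence for all $u\in X$. As $\sigma_2(\eta)=1$ and $\sigma_1(\eta)=0$, this proves (b). ∎

### The construction

Fix an integer $N\ge1$. For $k=1,\dots,N$ in turn, we choose three things in the following order:

1. a partition $\mathcal Q_k$ of $\mathbb T^n$ into equal half-open cubes, smaller than all previous cubes;
2. for each $Q\in\mathcal Q_k$, a smooth function $\psi_Q$ supported in the interior of $Q$, with $0\le\psi_Q\le1$ and $\int\psi_Q^2>|Q|/2$;
3. a number $t_k>0$.

We call $k$ the *generation* of the cubes in $\mathcal Q_k$. Put $m_k=m(t_k)$ and $m_k'=m'(t_k)$. For $Q\in\mathcal Q_k$ define $w_Q\in X$ and $\varphi_Q,\varphi'_Q\in X^*$ by
$$w_Q=t_k^{-1}\mathbf T(\psi_Qe_{m_k}),\qquad
\varphi_Q(u)=\int u_1\psi_Q\,\overline{e_{m_k}},\qquad
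\varphi'_Q(u)=\int u_1\psi_Q\,\overline{e_{m'_k}}.$$
Note that $w_Q$ vanishes outside $Q$.

In step 1 we take the cubes so small that, whenever $x$ and $y$ lie in the same cube of $\mathcal Q_k$,
$$\sum_{l<k}\big|e_{m_l}(y-x)-e_{m'_l}(y-x)\big|\le1,\qquad
\sum_{l<k}\sum_{R\in\mathcal Q_l}|w_R(x)-w_R(y)|\le1. \tag{1}$$
This is possible by uniform continuity of the finitely many functions already chosen.

In step 3 we take $t_k$ so large that, for all $Q\in\mathcal Q_k$ and $u\in X$,
$$\|w_Q\|\le2,\qquad \operatorname{Re}\varphi_Q(w_Q)\ge\frac{|Q|}2,\qquad
|\varphi_Q'(u)|^2\le\frac{|Q|}N\|u\|_1^2. \tag{2}$$
This is possible by Lemma 1.

Sums over $Q$ will run over $\mathcal Q=\mathcal Q_1\cup\dots\cup\mathcal Q_N$. In particular, $\sum_Q|Q|=N$.

## 3. Two estimates

**Lemma 2.** *For every $u\in X$,*
$$\Big(\sum_Q|\varphi_Q(u)|^2\Big)^{1/2}\le2\|u\|_1 .$$

*Proof.* Put $h_k(x,y)=\sum_{Q\in\mathcal Q_k}\psi_Q(x)\psi_Q(y)$, so that $0\le h_k\le1$. Expanding the squares gives
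$$\sum_Q|\varphi_Q(u)|^2-\sum_Q|\varphi'_Q(u)|^2=\iint u_1(x)\overline{u_1(y)}\,H(x,y)\,dx\,dy,$$
where
$$H(x,y)=\sum_{k=1}^Nh_k(x,y)\big(e_{m_k}(y-x)-e_{m'_k}(y-x)\big).$$
If $H(x,y)\neq0$, let $k$ be the largest index with $h_k(x,y)\ne0$. Then $x$ and $y$ lie in the same cube of $\mathcal Q_k$. The $k$th term of $H(x,y)$ has modulus at most $2$, and by (1) the earlier terms contribute at most $1$ in total. Thus $|H|\le3$.

By (2), $\sum_Q|\varphi'_Q(u)|^2\le\|u\|_1^2$. Therefore $\sum_Q|\varphi_Q(u)|^2\le4\|u\|_1^2$. ∎

Let $(\varepsilon_Q)$ be independent uniform random signs. We use Khintchine's inequalities [DJT, Chapter 1] in the following form: for complex $a=(a_Q)$ and $2\le r<\infty$,
$$\mathbb E\Big|\sum_Q\varepsilon_Qa_Q\Big|\ge\tfrac12\|a\|_2,\qquad
\mathbb E\Big|\sum_Q\varepsilon_Qa_Q\Big|^r\le B_r\|a\|_2^r,$$
where $B_r$ depends only on $r$.

**Lemma 3.** *There is a random element $F$ of $W=\operatorname{span}\{w_Q\}$, depending only on the signs, such that:*

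(a) *$\|F\|\le11\sqrt N$ for every choice of signs.*

(b) *$\big(\sum_Q|b(w_Q)|^2\big)^{1/2}\le4\,\mathbb E|b(F)|$ for every $b\in W^*$.*

(c) *$\operatorname{Re}\,\mathbb E\sum_Q\varepsilon_Q\varphi_Q(F)\ge N/4$.*

*Proof.* We add the packets with random signs, omitting a packet if the sum is already large on its cube. Let $x_Q$ be the centre of $Q$. Define $F_0=0$ and
$$F_k=F_{k-1}+\sum_{Q\in\mathcal Q_k}\varepsilon_Q\delta_Qw_Q,\qquad
\delta_Q=\begin{cases}1&\text{if }|F_{k-1}(x_Q)|\le8\sqrt N,\\0&\text{otherwise.}\end{cases}$$
Put $F=F_N$.

(a) Let $x\in Q\in\mathcal Q_k$. If $\delta_Q=0$, then $F_k(x)=F_{k-1}(x)$. If $\delta_Q=1$, then $|F_k(x)|\le8\sqrt N+1+2$ by (1) and (2). By induction, $\|F\|\le8\sqrt N+3\le11\sqrt N$.

For the other two parts, note that $\delta_Q$ depends only on signs of earlier generations. So if $Q\ne R$ and the generation of $Q$ is at least that of $R$, then $\varepsilon_Q$ is independent of $(\varepsilon_R,\delta_Q,\delta_R)$. Consequently, for any function $g$ on $\{0,1\}^2$,
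$$\mathbb E\big[\varepsilon_Q\varepsilon_R\,g(\delta_Q,\delta_R)\big]=0\qquad(Q\ne R). \tag{3}$$
At a given point, at most one packet of each generation is nonzero. Hence (2) and (3) give $\mathbb E|F_{k-1}(x)|^2\le\sum_R|w_R(x)|^2\le4N$. By Chebyshev's inequality,
$$\mathbb P(\delta_Q=0)\le\tfrac1{16}. \tag{4}$$

(b) With $a_Q=b(w_Q)$ we have
$$b(F)=\sum_Q\varepsilon_Qa_Q-\sum_Q\varepsilon_Q(1-\delta_Q)a_Q .$$
The first sum has $L^1$-norm at least $\frac12\|a\|_2$. By (3) and (4), the second has $L^2$-norm at most $\frac14\|a\|_2$. Thus $\mathbb E|b(F)|\ge\frac14\|a\|_2$.

(c) By (3), (4) and (2),
$$\operatorname{Re}\,\mathbb E\sum_Q\varepsilon_Q\varphi_Q(F)=\sum_Q\mathbb P(\delta_Q=1)\operatorname{Re}\varphi_Q(w_Q)\ge\frac{15}{16}\cdot\frac N2\ge\frac N4. \qquad ∎$$

## 4. Proof of (A)

We first write out the definition of l.u.st. in coordinates. If $Z$ has l.u.st., there is a constant $\lambda$ such that for every finite-dimensional $V\subset Z$ there are finitely many $z_s\in Z$ and $b_s\in V^*$ with
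$$v=\sum_sb_s(v)z_s,\qquad
\Big\|\sum_s\theta_sb_s(v)z_s\Big\|\le\lambda\|v\|\qquad(v\in V,\ |\theta_s|\le1). \tag{5}$$
Indeed, let the $b_s$ be the coordinates of $R$, and let the $z_s$ be the images of the basis vectors under $S$. If the basis is infinite, the tails of the series $\sum_s b_s(\cdot)z_s$ tend to zero on a basis of $V$. A sufficiently distant tail can therefore be rewritten as a sum of $\dim V$ operators of rank at most one, whose norms add up to at most $1$. So $\lambda=C+1$ works.

Suppose that $X$ has l.u.st., and apply (5) to $V=W$. Fix $v\in W$, a point $x$ and a coordinate $j$. A suitable choice of the $\theta_s$ gives $\sum_s|b_s(v)|\,|(z_s)_j(x)|\le\lambda\|v\|$. Summing over $j$ and integrating in $x$, we get
$$\sum_s|b_s(v)|\,\|z_s\|_1\le J\lambda\|v\|\qquad(v\in W).$$
Now use (2), the Cauchy–Schwarz inequality, Lemmas 2 and 3, and the last inequality with $v=F$:
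$$\begin{aligned}
\frac N2&\le\Big|\sum_Q\varphi_Q(w_Q)\Big|=\Big|\sum_s\sum_Qb_s(w_Q)\varphi_Q(z_s)\Big|\\
&\le\sum_s\Big(\sum_Q|b_s(w_Q)|^2\Big)^{1/2}\Big(\sum_Q|\varphi_Q(z_s)|^2\Big)^{1/2}\\
&\le8\,\mathbb E\sum_s|b_s(F)|\,\|z_s\|_1\le88J\lambda\sqrt N .
\end{aligned}$$
This is false for large $N$, which proves (A). ∎

## 5. Proof of (B)

We need one general fact about Banach spaces. It is proved in Section 6.

**Lemma 4.** *Suppose that $Y$ does not contain the spaces $\ell_\infty^k$ uniformly. Then there is a constant $C_Y$ with the following property. Let $y_1,\dots,y_d\in Y$, and let $\gamma_1,\dots,\gamma_d$ be linear combinations of one finite family of independent uniform signs, with $\mathbb E|\gamma_s|^2\le1$. Then*
$$\mathbb E\Big\|\sum_s\gamma_sy_s\Big\|\le C_Y\max_{|\theta_s|\le1}\Big\|\sum_s\theta_sy_s\Big\|.$$

Suppose that (B) fails for some $Y$. We regard $X^*$ as a subspace of $Y$, with $c_0\|\varphi\|_{X^*}\le\|\varphi\|_Y\le\|\varphi\|_{X^*}$ for some $c_0>0$. By Lemma 3(a) and (c),
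$$\mathbb E\Big\|\sum_Q\varepsilon_Q\varphi_Q\Big\|_Y\ge\frac{c_0\sqrt N}{44}. \tag{6}$$
We shall bound the left side independently of $N$.

Let $\mathcal N$ be a finite $\frac12$-net in the unit sphere of $\ell_2(\mathcal Q)$. For $a\in\mathcal N$ put $\varphi_a=\sum_Qa_Q\varphi_Q$. By Lemma 2 and the Hahn–Banach theorem, there is a measurable $g_a:\mathbb T^n\to\mathbb C^J$ with $|g_a|\le2$ and
$$\varphi_a(u)=\int u\cdot g_a\qquad(u\in X),$$
where the dot denotes the bilinear pairing. Choose simple functions $\tilde g_a$, constant on the cells of one finite measurable partition of $\mathbb T^n$, such that $|\tilde g_a|\le2$ and $\sum_{a\in\mathcal N}\|g_a-\tilde g_a\|_1\le1$.

Let $(v_i)$ be the finite list of the functionals
$$u\mapsto2\int_Au_j\quad(A\text{ a cell},\ 1\le j\le J),\qquad
u\mapsto\int u\cdot(g_a-\tilde g_a)\quad(a\in\mathcal N).$$
Then $\sum_i\|v_i\|_Y\le2J+1\le3J$. Moreover, each $\varphi_a$ is a linear combination of the $v_i$ with coefficients of modulus at most $1$.

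Apply (5) in $Y$ to the span of all the $v_i$ and $\varphi_Q$, and put $r_s=2\sum_i|b_s(v_i)|$. For $|\theta_s|\le1$,
$$\Big\|\sum_s\theta_sr_sz_s\Big\|_Y\le2\sum_i\Big\|\sum_s\theta_s|b_s(v_i)|z_s\Big\|_Y\le6J\lambda. \tag{7}$$
Since $\mathcal N$ is a $\frac12$-net,
$$\Big(\sum_Q|b_s(\varphi_Q)|^2\Big)^{1/2}\le2\max_{a\in\mathcal N}|b_s(\varphi_a)|\le r_s .$$
Omitting the indices with $r_s=0$, we can therefore write
$$\sum_Q\varepsilon_Q\varphi_Q=\sum_s\gamma_s\,r_sz_s,\qquad
\gamma_s=\frac1{r_s}\sum_Q\varepsilon_Qb_s(\varphi_Q),\qquad \mathbb E|\gamma_s|^2\le1 .$$
By Lemma 4 and (7), the left side of (6) is at most $6J\lambda C_Y$. This contradicts (6) for large $N$ and proves (B). ∎

## 6. Proof of Lemma 4

The lemma follows from the Maurey–Pisier theorem and Pietsch domination. Here is a direct proof.

Normalize the maximum in the statement to be $1$. For $A\subset\{1,\dots,d\}$ put
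$$\nu(A)=\max_{|\theta_s|\le1}\Big\|\sum_{s\in A}\theta_sy_s\Big\|.$$
The function $\nu$ is monotone, subadditive and at most $1$. Fix $k\geq 2$ such that no subspace of $Y$ is $3$-isomorphic to $\ell_\infty^k$.

*Step 1: disjoint sets.* If $A_1,\dots,A_k$ are disjoint subsets of a set $U$, then $\nu(A_i)\le\frac23\nu(U)$ for some $i$.

Suppose not. Take vectors attaining the maxima $\nu(A_i)$ and divide them by $\nu(U)$. The resulting vectors $x_i$ satisfy $\|x_i\|>\frac23$ and $\|\sum a_ix_i\|\le\max|a_i|$. If $|a_l|=\max|a_i|$, then also
$$\Big\|\sum_ia_ix_i\Big\|\ge2\|a_lx_l\|-\Big\|a_lx_l-\sum_{i\ne l}a_ix_i\Big\|\ge\tfrac13|a_l|.$$
This contradicts the choice of $k$. Consequently,
$$\frac1k\sum_{i=1}^k\nu(A_i)\le\kappa\,\nu(U),\qquad\kappa=1-\frac1{3k}. \tag{8}$$

*Step 2: random sets.* Choose $c\in(0,1)$ with $\kappa k^c<1$, and then $p_0>0$ with
$$q:=\kappa k^c+(k^2p_0)^c<1.$$
These numbers depend only on $k$. Let $M$ be the least constant such that
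$$\mathbb E\,\nu(A)\le Mp^c \tag{9}$$
for every $p>0$ and every random set $A$ with $\max_s\mathbb P(s\in A)\le p$. It is finite, because $\mathbb E\,\nu(A)\le\min(1,dp)\le(dp)^c$. We claim that $M\le p_0^{-c}$.

If $p>p_0$, then $\mathbb E\,\nu(A)\le1\le p_0^{-c}p^c$. If $p\le p_0$, take independent copies $A_1,\dots,A_k$ of $A$. Let $U$ be their union, and let $D$ be the set of points that lie in at least two of them. Then $\mathbb P(s\in U)\le kp$ and $\mathbb P(s\in D)\le k^2p^2$. Applying (8) to the disjoint sets $A_i\setminus D$, we get
$$\mathbb E\,\nu(A)\le\kappa\,\mathbb E\,\nu(U)+\mathbb E\,\nu(D)\le\kappa M(kp)^c+M(k^2p^2)^c\le qMp^c .$$
Thus $M\le\max(p_0^{-c},qM)$, and the claim follows.

*Step 3: level sets.* Let $A_\tau=\{s:|\gamma_s|>\tau\}$. Khintchine's inequality gives $\mathbb P(s\in A_\tau)\le B_{2/c}\,\tau^{-2/c}$. Since $\gamma_s=\int_0^\infty\operatorname{sgn}(\gamma_s)\mathbf 1_{A_\tau}(s)\,d\tau$, estimate (9) yields
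$$\mathbb E\Big\|\sum_s\gamma_sy_s\Big\|\le\int_0^\infty\mathbb E\,\nu(A_\tau)\,d\tau
\le1+\Big(\frac{B_{2/c}}{p_0}\Big)^{c}\int_1^\infty\frac{d\tau}{\tau^2}.$$
The right side is finite and depends only on $k$. ∎

## References

[CW] E. Curcă and M. Wojciechowski, *Nonexistence of Henkin type projections via a Wiener theorem for multipliers*, arXiv:2604.23161 (2026).

[DJT] J. Diestel, H. Jarchow and A. Tonge, *Absolutely Summing Operators*, Cambridge University Press, 1995.

[GL] Y. Gordon and D. R. Lewis, *Absolutely summing operators and local unconditional structures*, Acta Math. 133 (1974), 27–48.

[H] G. M. Henkin, *Impossibility of a uniform homeomorphism between spaces of smooth functions of one and of $n$ variables ($n\ge2$)*, Mat. Sb. 74 (1967), 595–607.

[K] S. V. Kislyakov, *Sobolev imbedding operators and the nonisomorphism of certain Banach spaces*, Funct. Anal. Appl. 9 (1975), 290–294.

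[KMS] S. V. Kislyakov, D. V. Maksimov and D. M. Stolyarov, *Differential expressions with mixed homogeneity and spaces of smooth functions they generate in arbitrary dimension*, J. Funct. Anal. 269 (2015), 3220–3263. For the two-dimensional case, see arXiv:1209.2078.

[KP] S. Kwapień and A. Pełczyński, *Absolutely summing operators and translation-invariant spaces of functions on compact abelian groups*, Math. Nachr. 94 (1980), 303–340.

[KS] S. V. Kislyakov and N. G. Sidorenko, *Absence of local unconditional structure in anisotropic spaces of smooth functions*, Siberian Math. J. 29 (1988), 384–394.

[MP] B. Maurey and G. Pisier, *Séries de variables aléatoires vectorielles indépendantes et propriétés géométriques des espaces de Banach*, Studia Math. 58 (1976), 45–90.

[T1] A. Tselishchev, *Absence of local unconditional structure in spaces of smooth functions on the two-dimensional torus*, Zap. Nauchn. Sem. POMI 491 (2020), 153–172.

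[T2] A. Tselishchev, *Absence of local unconditional structure in spaces of smooth functions on the torus of arbitrary dimension*, Studia Math. 261 (2021), 207–225; arXiv:2104.03104.
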